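\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Cos}{\mathfrak{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title[Unseparated pairs and products of conjugacy classes]
{Unseparated pairs, random commutators and products of two conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
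Let $\Pi$ be a uniform random permutation of $n$ points and let $\eta$ be any
permutation, with $a_k$ cycles of length $k$. We show that the total variation
distance between the set of fixed points of the commutator $[\eta,\Pi]$ and
that of $\Pi$ is, up to absolute constants,
$\min\{1,\sum_{k\le 3}(ka_k-1)^2/n^k\}$. The same is true of the distance from
the number of fixed points to a Poisson law, and of the distance from the whole
cycle type to that of a uniform even permutation. This extends results of
Diaconis, Evans and Graham to every $\eta$, and it proves a conjecture of
Teyssier and Th\'evenin with the sharp rate. We also find, up to $o(1)$, the
distance from uniformity of the product of random elements of two arbitrary
conjugacy classes, and we determine exactly when it tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that cards labeled by $[n]:=\{1,\ldots,n\}$ are laid out in one or more
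circles, and are then gathered up, shuffled and dealt back into the same
places. A few cards will have the same clockwise neighbor as before. How many,
and which ones? If $\eta(i)$ is the original neighbor of card $i$ and $\Pi$ is
uniform on the symmetric group $\Sym_n$, these cards form the set
\[
\mathbf{A}_\eta:=\{i\in[n]:\Pi\eta(i)=\eta\Pi(i)\}
\]
of fixed points of the commutator $[\eta,\Pi]=\eta^{-1}\Pi^{-1}\eta\Pi$.

For one circle there is an exact answer. The first theorem of Diaconis, Evans
and Graham \cite{DEG14}, which they credit to Pitman, says that the set
$\{k\in[n-1]:\Pi(k+1)=\Pi(k)+1\}$ of \emph{unseparated pairs} has the law of
$\mathbf{F}\cap[n-1]$, where $\mathbf F$ is the set of fixed points of $\Pi$.
The former set is distributed as $\mathbf{A}_\eta\cap[n-1]$ for
$\eta=(1,2,\ldots,n+1)$, as one sees by rotating the circle until card $n+1$ is
back in place. This identity has been refined by further statistics
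\cite{CF24,DJ24,MQYY24} and studied in other reflection groups \cite{BM18}. For
several circles, \cite{DEG14} gives an approximation to the cardinality only:
if $\eta$ has boundedly many fixed points and $2$-cycles, then
$\#\mathbf{A}_\eta$ is within $O(1/n)$ of the Poisson law $\Poi(1)$ in total
variation.

To describe later work, take $\sigma,\tau\in\Sym_n$ and let $U,V$ be
independent and uniform on their conjugacy classes. Write $\Delta(\sigma,\tau)$
for the total variation distance between the law of $UV$ and the uniform law on
the coset $\Cos:=\sigma\tau\Alt_n$ of the alternating group. When
$\sigma=\tau=\eta$, the cycle types of $UV$ and $[\eta,\Pi]$ have the same law.
So $\Delta(\eta,\eta)$ is the distance between the cycle type of $[\eta,\Pi]$
and that of a uniform even permutation.

Let $a_k$ be the number of $k$-cycles of $\eta$. Kammoun and Ma\"ida
\cite{KM20} showed, without a rate, that the counts of cycles of bounded length
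have their usual Poisson limits when $a_1=o(\sqrt n)$ and $a_2=o(n)$. Fulman
\cite{Ful24} expressed the moments of $\#\mathbf{A}_\eta$ through characters,
and asked for a proof of the $O(1/n)$ bound along those lines. Teyssier and
Th\'evenin \cite{TT24} proved that $\Delta(\eta,\eta)\to0$ if $a_1=0$ and
$a_2=o(n)$, or if $\eta$ has $o(\sqrt n)$ cycles in all. They conjectured
\cite[Section 1.3]{TT24} that
\begin{equation}\label{E:conjecture}
\Delta(\eta,\eta)\to0\quad\text{if and only if}\quad
a_1=o(\sqrt n)\text{ and }a_2=o(n).
\end{equation}

Our first result gives the order of magnitude for the number, the set and the
cycle type, with no hypothesis on $\eta$. Put
\[
\delta(\eta):=\frac{(a_1-1)^2}{n}+\frac{(2a_2-1)^2}{n^2}+\frac{(3a_3-1)^2}{n^3}.
\]

\begin{theorem}\label{T:commutator}
There are absolute constants $c,C>0$ such that, for all $n\ge6$ and all
$\eta\in\Sym_n$, each of the three distances
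\[
\dtv(\#\mathbf{A}_\eta,\Poi(1)),\qquad
\dtv(\mathbf{A}_\eta,\mathbf{F}),\qquad
\Delta(\eta,\eta)
\]
lies between $c\min\{1,\delta(\eta)\}$ and $C\min\{1,\delta(\eta)\}$.
\end{theorem}

\begin{remark}
The last term of $\delta(\eta)$ is at most $1/n$, so the theorem proves
\eqref{E:conjecture}. The rate $O(1/n)$ of \cite{DEG14} holds precisely when
$a_1=O(1)$ and $a_2=O(\sqrt n)$. The best possible rate is $1/n^2$, and it is
attained by an $(n-1)$-cycle. The exact identity for unseparated pairs also
survives for several circles, on sets smaller than the shortest circle; see
Proposition~\ref{P:exact}.
\end{remark}

One would next like to know the distance when it does not tend to zero, and to
allow two different classes. From now on $a_k$ and $b_k$ count the $k$-cycles
of $\sigma$ and $\tau$, which depend on $n$. Let $\PP$ be the law of a sequence
$z=(z_1,z_2,\ldots)$ of independent variables with $z_k\sim\Poi(1/k)$. In the
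next statement all coordinates and all summands are independent.

\begin{theorem}\label{T:product}
Let $n\to\infty$.

\textup{(a)} Suppose that $a_1/\sqrt n\to x<\infty$, $b_1/\sqrt n\to x'<\infty$,
$2a_2/n\to y$ and $2b_2/n\to y'$. For $j\ge0$ set
\[
\theta_{2j+1}:=xx'(yy')^j,\qquad
\theta_{2j+2}:=\tfrac12(x^2y'+x'^2y)(yy')^j,
\]
and let $\QQ$ be the law of a sequence with
\[
z_k\sim\Poi\Big(\frac{1-(yy')^k}{k}+\theta_k\Big)
+2\Poi\Big(\frac{(yy')^k}{2k}\Big).
\]
Then the cycle counts of $UV$ converge to $\QQ$ in finite-dimensional
distributions, and $\Delta(\sigma,\tau)\to\dtv(\QQ,\PP)$.

\textup{(b)} Suppose that $a_1/\sqrt n\to\infty$, and let $\tau$ be arbitrary.
Set $q:=a_1/n$ and let $\QQ_n$ be the law of a sequence with
\[
z_k\sim\Bin(b_k,q^k)+\Poi\Big(\frac{1-q^k}{k}\Big).
\]
Then $\Delta(\sigma,\tau)=\dtv(\QQ_n,\PP)+o(1)$.
\end{theorem}

Since $\Delta$ is symmetric, we may always arrange that $a_1\ge b_1$. Every
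sequence of pairs then has a subsequence to which (a) or (b) applies. This
leads to a complete criterion for uniformity.

\begin{corollary}\label{C:criterion}
Suppose that $a_1\ge b_1$ and set $\beta_k:=b_k(a_1/n)^k$. Then
$\Delta(\sigma,\tau)\to0$ if and only if
\[
a_1=o(n),\qquad a_2(b_1^2+b_2)=o(n^2),\qquad
\sum_{k\ge1}\min\{\beta_k,k\beta_k^2\}\to0.
\]
\end{corollary}

\begin{remark}
When $\tau$ is an involution without fixed points, the cycle lengths of $UV$
are the vertex degrees of a surface glued at random from polygons, and the
criterion reads $a_1=o(\sqrt n)$, $a_2=o(n)$. Sufficiency was proved for
$a_1=a_2=0$ in \cite{CP16} and for $a_1=0$ in \cite{TT24}. Under the full
hypothesis, \cite{BCP19} treats the number of vertices and the large degrees.
\end{remark}

\begin{remark}
The rates $\theta_k$ and $(yy')^k/2k$ count small orbits on which $U$ and $V$
both act as involutions. They underlie the formula of Eberhard and Garzoni
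\cite{EG22} for the probability that $\langle U,V\rangle$ is transitive, and
compound laws of the same form occur for random involutions in \cite{BG10}.
What is added in (a) is that the short cycles account for the entire distance.
\end{remark}

We use the Fourier method of Diaconis and Shahshahani \cite{DS81}, and we
follow Teyssier \cite{Tey20} in summing the characters of low level explicitly
and bounding the others in $L^2$. Estimates at each fixed level are given in
\cite{Tey26}, and uniform bounds in \cite{LS08,TT24,OTT25}. Most of our work
goes into bounds that hold at all levels and remain sharp enough when cycles of
different lengths are mixed.

Section~\ref{S:poisson} transfers the problem to the space $L^1(\PP)$, and
Section~\ref{S:diagrams} collects estimates for dimensions and characters. The
two parts of Theorem~\ref{T:product} are proved in Sections~\ref{S:few}
and~\ref{S:many}. We prove Theorem~\ref{T:commutator} in
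Section~\ref{S:commutators}, apart from the upper bound for the set
$\mathbf{A}_\eta$, which is obtained by enumeration in Section~\ref{S:set}.

Throughout, $(n)_s:=n(n-1)\cdots(n-s+1)$. The positive constants $c,C$ may
change from line to line and may depend on parameters that have been fixed. All
error terms are uniform over the Young diagrams involved. We often use the fact
that there are $e^{O(\sqrt m)}$ partitions of size at most $m$.

\section{A Poisson expansion}\label{S:poisson}

For $\lambda\vdash n$, write $\chi^\lambda$ for the irreducible character,
$d_\lambda$ for its degree and $\lambda'$ for the conjugate partition. The
\emph{level} of $\lambda$ is $r=r(\lambda):=n-\max\{\lambda_1,\lambda_1'\}$.
Conjugation multiplies a character by the sign, so in estimating absolute
values we always take $\lambda=(n-r,\mu)$ with $\mu\vdash r$. By Schur's lemma,
\[
w_\lambda:=\mathbb{E}\chi^\lambda(UV)
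=\frac{\chi^\lambda(\sigma)\chi^\lambda(\tau)}{d_\lambda}.
\]
The density of $UV$ with respect to the uniform law on $\Cos$ is
$f=\frac12\sum_\lambda w_\lambda\chi^\lambda$. The terms for $\lambda$ and
$\lambda'$ agree on $\Cos$ and cancel elsewhere. Hence, if $f_R$ is the part of
the sum with $r(\lambda)\le R$, then $f_0=1$ and
\begin{equation}\label{E:plancherel}
\|f-f_R\|_{L^2(\Cos)}^2=\frac12\sum_{r(\lambda)>R}w_\lambda^2.
\end{equation}

We use the symmetric functions $p_k,h_k,e_k,s_\mu$ of \cite{Mac95}. For
$\rho\in\Sym_r$ we write $p_\rho=\sum_\mu\chi^\mu(\rho)s_\mu$ for the power sum
indexed by its cycle type, and $\cyc(\rho)$ for its number of cycles. Define
polynomials $X_\mu$ by
\begin{equation}\label{E:G}
G_z:=\prod_{k\ge1}(1+p_k)^{z_k}e^{-p_k/k}=\sum_\mu X_\mu(z)s_\mu.
\end{equation}
If $z_k$ is given weight $k$, then $X_\mu$ has weighted degree at most $|\mu|$.
These are the classical character polynomials \cite[I.7, Example 14]{Mac95}: if
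$\lambda=(n-|\mu|,\mu)$ is a partition, then $\chi^\lambda(\sigma)=X_\mu(a)$,
where $a=(a_1,a_2,\ldots)$.

Now $\prod_k(1+p_k)^{a_k}=\sum_Ap_{\sigma|A}$, the sum being over
$\sigma$-invariant sets $A$, and $\prod_ke^{-p_k/k}=\sum_l(-1)^le_l$. Pieri's
rule therefore gives
\begin{equation}\label{E:invariant}
|\chi^\lambda(\sigma)|\le\sum_{\nu\subseteq\mu}\
\sum_{\substack{\sigma A=A\\ \#A=|\nu|}}|\chi^\nu(\sigma|A)|.
\end{equation}

Let $\Phi$ be the linear map $s_\mu\mapsto X_\mu$. For a symmetric function
$F=\sum c_\rho p_\rho$, with one term for each cycle type, put
$\|F\|_*:=\sum|c_\rho|2^{\cyc(\rho)}$.

\begin{lemma}\label{L:poisson}
The $X_\mu$ are orthonormal in $L^2(\PP)$ and span the polynomials in $z$, and
$\|\Phi F\|_{L^1(\PP)}\le\|F\|_*$. Moreover, let $\QQ$ be a product law whose
factors have entire generating functions, and let $F_r$ be the part of degree
$r$ of $\mathbb{E}_{\QQ}G_z$. If $\sum_r\Phi F_r$ converges in $L^1(\PP)$, then
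its sum is the density of $\QQ$.
\end{lemma}

\begin{proof}
For two sets of variables $p_k$ and $t_k$,
\begin{equation}\label{E:kernel}
\mathbb{E}_{\PP}[G_z(p)G_z(t)]=\exp\Big(\sum_k\frac{p_kt_k}{k}\Big)
=\sum_\mu s_\mu(p)s_\mu(t).
\end{equation}
This gives orthonormality, and spanning follows by counting dimensions. If
$\rho$ has $m_k$ cycles of length $k$, then
\[
\Phi p_\rho=\langle p_\rho,G_z\rangle
=\prod_kk^{m_k}m_k!\,[u^{m_k}](1+u)^{z_k}e^{-u/k}.
\]
The $k$th factor has $L^1$ norm at most
$k^{m_k}m_k!\,[u^{m_k}]e^{2u/k}=2^{m_k}$, which proves the inequality.

Finally, give finitely many $t_k$ values in $[-1,0]$ and set the rest to $0$.
Then $G_z(t)$ is a bounded function of $z$. By \eqref{E:kernel}, its integral
against $(\sum_r\Phi F_r)\,d\PP$ is $\sum_rF_r(t)=\mathbb{E}_{\QQ}G_z(t)$. So
the two measures have the same finite-dimensional generating functions.
\end{proof}

For $R<(n-1)/2$, the function $f_R$ on $\Cos$ is the polynomial
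$\sum_{|\mu|\le R}w_{(n-|\mu|,\mu)}X_\mu$ in the cycle counts. We may thus also
regard it as an element of $L^1(\PP)$.

\begin{lemma}\label{L:transfer}
Let $1\le R\le n^{1/4}$. The law of the first $R$ cycle counts of a uniform
element of $\Cos$ is within $O(e^{-cn^{3/4}})$ of the corresponding marginal of
$\PP$ in total variation. Furthermore, uniformly in $\sigma,\tau$ and $R$,
\[
\big|2\Delta(\sigma,\tau)-\|f_R-1\|_{L^1(\PP)}\big|
\le\Big(\sum_{r(\lambda)>R}w_\lambda^2\Big)^{1/2}+o(1).
\]
\end{lemma}

\begin{proof}
The first claim is a version with parity of an estimate of Arratia and Tavar\'e
\cite{AT92}. Put $H(u):=\sum_{k\le R}u^k/k$ and $m:=\sum_{k\le R}kz_k$. The
probability of seeing the counts $z_1,\ldots,z_R$ is
\[
\prod_{k\le R}\frac1{k^{z_k}z_k!}\cdot
[u^{n-m}]\Big(\frac{e^{-H(u)}}{1-u}\pm(1+u)e^{H(-u)}\Big),
\]
where the sign depends on the parity required of the longer cycles. On the
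circle $|u|=1+n^{-1/4}$ we have $|H|=O(\log n)$. By the residue theorem the
coefficient is $e^{-H(1)}(1+O(e^{-cn^{3/4}}))$ for $m\le n/2$. Markov's
inequality for $(1+n^{-1/4})^m$ gives $\PP\{m>n/2\}=O(e^{-cn^{3/4}})$, and the
first claim follows.

The function $f_R-1$ has the same second moment under both laws. This moment is
at most $e^{O(R\log n)}$, because $|w_\lambda|\le d_\lambda\le n^{r(\lambda)}$.
By the Cauchy--Schwarz inequality, its two $L^1$ norms differ by $o(1)$. Now
use \eqref{E:plancherel} and $2\Delta=\|f-1\|_{L^1(\Cos)}$.
\end{proof}

\section{Dimensions and characters}\label{S:diagrams}

We quote three published bounds. The first is due to Fomin and Lulov
\cite{FL95}: if $\rho\in\Sym_m$ is an involution without fixed points, then
\begin{equation}\label{E:FL}
\chi^\nu(\rho)^2\le2^m\binom m{m/2}^{-1}d_\nu\le(m+1)d_\nu.
\end{equation}
The second is a case of a theorem of Larsen and Shalev \cite[Theorem
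1.1]{LS08}: if $k$ is fixed and $\rho\in\Sym_m$ has no cycle shorter than $k$,
then, uniformly as $m\to\infty$,
\begin{equation}\label{E:LS}
|\chi^\nu(\rho)|\le d_\nu^{1/k+o(1)}.
\end{equation}
The third is Roichman's \cite{Roi96}: there are absolute constants $c_1<1$ and
$c_2>0$ such that, if $n$ is large and $\pi\in\Sym_n$ moves $j$ points, then
\begin{equation}\label{E:Roichman}
|\chi^\lambda(\pi)|/d_\lambda\le\max\{1-r(\lambda)/n,\,c_1\}^{c_2j}.
\end{equation}
We also use the following consequence of Frobenius reciprocity. The
multiplicity of an irreducible character of a subgroup in the restriction of an
irreducible character is at most the square root of the index.

We next bound dimensions from below. If $\nu=(m,\mu)$ has size at most $n$, the
hook length formula gives
\[
d_\nu=\binom{|\nu|}{m}\frac{d_\mu}{\Lambda},\qquad
\Lambda:=\prod_{j=1}^m\Big(1+\frac{\mu_j'}{m-j+1}\Big).
\]
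Clearly $\Lambda\le2^{|\mu|}$ and
$\Lambda\le\binom{m+\mu_1'}{m}\le2^{m+\mu_1'}$. Also
$\log\Lambda=O(\sqrt n\log n)$: this is immediate if $m\le\sqrt n$, and it
follows from $\mu_j'\le n/j$ otherwise. If $m\ge2|\mu|$, then $\Lambda\le e$.
In particular,
\begin{equation}\label{E:dim_low}
d_\lambda\ge e^{-1}\binom nrd_\mu\qquad\text{if }\lambda=(n-r,\mu),\ r\le n/3.
\end{equation}

Now take $\lambda$ apart by removing a first row and a first column
alternately. The resulting \emph{blocks} have sizes
\[
m_{2i-1}:=\lambda_i-i+1,\qquad m_{2i}:=\lambda_i'-i,\qquad1\le i\le D,
\]
where $D\le\sqrt r+1$ is the length of the diagonal. Set $m_i:=0$ for $i>2D$,
and $u_i:=m_i/n$. Then $d_\lambda$ is $\binom n{m_1,m_2,\ldots}$ divided by one
factor $\Lambda_i\le2^{m_i+m_{i+1}}$ for each block. (The multinomial
coefficient is essentially the virtual degree of \cite{LS08}.) Using
$\Lambda_1\le2^r$ and $(n)_r\ge(n/e)^r$, we get
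\begin{equation}\label{E:dim_mid}
d_\lambda\ge(8e)^{-r}\prod_{i\ge2}u_i^{-m_i}.
\end{equation}
For fixed $\eps>0$, at most $2/\eps$ indices $i$ have $u_i>\eps$ or
$u_{i+1}>\eps$, and each of these has $\Lambda_i=e^{o(n)}$. So Stirling's
formula gives
\begin{equation}\label{E:dim_high}
d_\lambda\ge e^{-o(n)}4^{-t}\prod_{i\ge1}u_i^{-m_i},\qquad
t:=\sum_{i:\,u_i\le\eps}m_i.
\end{equation}

Write $\nu^{[L]}$ for the diagram left when the first $L$ rows and the first
$L$ columns of $\nu$ are deleted. Stopping after $2L$ blocks, we find for
$L=O(\log^2n)$ that
\begin{equation}\label{E:dim_center}
d_\lambda\ge e^{-o(n)}\binom n{m_1,\ldots,m_{2L},|\lambda^{[L]}|}d_{\lambda^{[L]}}.
\end{equation}
If $|\nu|\le n$, the rows and columns of $\nu^{[L]}$ have length at most $n/L$.
Hence, with $j=|\nu^{[L]}|$ and any $K>0$,
\begin{equation}\label{E:center}
d_\nu\ge d_{\nu^{[L]}}\ge j!\Big(\frac L{2n}\Big)^j\ge K^je^{-2Kn/L}.
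\end{equation}

\begin{lemma}\label{L:LR}
Suppose that $\lambda\vdash n$ and that the Littlewood--Richardson coefficient
$c^\lambda_{\alpha\gamma}$ is nonzero. For every $L$, the skew diagram
$\lambda/\alpha$ is a union of $2L$ horizontal or vertical strips and
$|\gamma^{[L]}|$ further cells. Moreover,
$c^\lambda_{\alpha\gamma}\le e^{o(n)}d_\gamma^{1/10}$.
\end{lemma}

\begin{proof}
By Pieri's rule, $s_\gamma$ occurs in a product of $s_{\gamma^{[L]}}$ with $L$
complete and $L$ elementary symmetric functions. Thus
$c^\lambda_{\alpha\gamma}$ is at most the sum of
$c^{\nu}_{\alpha\gamma^{[L]}}$ over the chains of diagrams that lead from some
$\nu$ to $\lambda$ by adding $2L$ strips of given sizes. This proves the first
claim.

Take $L=\lceil\log n\rceil$ and $j=|\gamma^{[L]}|$. There are $e^{o(n)}$
chains, and for any $\eps>0$ each term is at most
$\binom nj\le e^{\eps n}\eps^{-j}$. By \eqref{E:center} with $K=\eps^{-10}$, we
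have $\eps^{-j}\le e^{o(n)}d_\gamma^{1/10}$. Since $\eps$ is arbitrary, the
second claim follows.
\end{proof}

The last bound of this section has a free parameter for each block. It comes
from a reduction to hooks by Giambelli's formula, a device that is also used
for compact Lie groups in \cite{CE26}.

\begin{lemma}\label{L:Giambelli}
For all positive $x_1,\ldots,x_{2D}$,
\[
|\chi^\lambda(\sigma)|\le D!\,\prod_ix_i^{-m_i}\prod_k\Big(\sum_ix_i^k\Big)^{a_k}.
\]
By continuity, an index with $m_i=0$ may be omitted.
\end{lemma}

\begin{proof}
Consider first a hook $\nu=(m,1^l)$ and $\rho\in\Sym_{m+l}$. We have
\[
s_\nu=\sum_{j\le l}(-1)^{l-j}h_{m+l-j}e_j=-\sum_{j>l}(-1)^{l-j}h_{m+l-j}e_j.
\]
If $N_j$ is the number of $\rho$-invariant sets of size $j$, then
$|\langle h_{m+l-j}e_j,p_\rho\rangle|\le N_j$. Let $x,y>0$. Using the first
expansion if $y\le x$ and the second otherwise, we obtain
\[
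|\chi^\nu(\rho)|\le\sum_jN_j(y/x)^{j-l}
=x^{-m}y^{-l}\prod_{O}(x^{\#O}+y^{\#O}),
\]
where $O$ runs over the cycles of $\rho$.

Giambelli's formula \cite[I.3, Example 9]{Mac95} says that $s_\lambda$ is the
$D\times D$ determinant with entries $s_{(m_{2i-1},1^{m_{2j}})}$. Each of its
$D!$ terms corresponds to an induced character. Up to sign, the value of this
character at $\sigma$ is a sum of products of hook characters, taken over ways
of distributing the cycles of $\sigma$ among the $D$ hooks. Bound the hook with
indices $(i,j)$ using $x=x_{2i-1}$ and $y=x_{2j}$, and sum over all
distributions of the cycles, whatever their sizes.
\end{proof}

\section{Few fixed points}\label{S:few}

In this section we show that $\chi^\lambda(\sigma)^2/d_\lambda$ decays
geometrically in the level as soon as $a_1=O(\sqrt n)$ and the $2$-cycles miss
a positive fraction of the points.

\begin{lemma}\label{L:sqrt}
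If $\rho\in\Sym_m$ has $i$ fixed points, $j$ points in $2$-cycles and $k$ other
points, then
\[
\chi^\nu(\rho)^2\le e^{O(\sqrt m)}\binom m{i,j,k}^{1/2}(i!)^{1/2}\,d_\nu.
\]
\end{lemma}

\begin{proof}
Restrict $\chi^\nu$ to $\Sym_i\times\Sym_j\times\Sym_k$. There are
$e^{O(\sqrt m)}$ distinct constituents $(\alpha,\beta,\gamma)$. By \eqref{E:FL}
and \eqref{E:LS}, the square of the contribution of one with multiplicity $N$
is at most $C(m+1)N^2d_\alpha^2d_\beta d_\gamma$. Now use
$Nd_\alpha d_\beta d_\gamma\le d_\nu$, $N^2\le\binom m{i,j,k}$ and
$d_\alpha^2\le i!$.
\end{proof}

\begin{proposition}\label{P:few}
Fix $M,\xi>0$. There are $\eps,c,C>0$ such that, whenever $a_1\le M\sqrt n$,
the following hold with $y:=2a_2/n$ and $r=r(\lambda)$.

\textup{(i)} If $r\le\eps n$, then $\chi^\lambda(\sigma)^2\le C(y+\xi)^rd_\lambda$.

\textup{(ii)} If $r>\eps n$, then $\chi^\lambda(\sigma)^2\le e^{o(n)}d_\lambda$.
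If also $y\le1-\xi$, then $\chi^\lambda(\sigma)^2\le Ce^{-cn}d_\lambda$.
\end{proposition}

\begin{proof}
(i) Let $\zeta\in(0,1)$ be small and put $\eps:=\zeta^3/e^2$. In
\eqref{E:invariant}, group the sets $A$ according to the numbers $i,j,k$ of
Lemma~\ref{L:sqrt} for $\sigma|A$. Put $l:=r-i-j-k$ and
$T:=\binom r{i,j,k,l}$.

For $0<u\le1$ we have $\prod_{h\ge3}(1+u^h)^{a_h}\le e^{nu^3/3}$. Taking
$u^3=k/n$ shows that there are at most $(en/k)^{k/3}$ choices for the cycles of
length at least three in $A$. The number $N$ of sets in a group therefore
satisfies
\[
N^2\le\frac{(M^2n)^i}{(i!)^2}\cdot\frac{(yn)^j}{j!}\cdot\Big(\frac{en}k\Big)^{2k/3}
\le\frac{n^r}{r!}\,T\,\frac{M^{2i}}{i!}\,y^j\zeta^{k+l}.
\]
Here we used $\binom j{j/2}\le2^j$, then
$(en/k)^{2k/3}k!/n^k\le(e^2k/n)^{k/3}\le\zeta^k$, and $l!/n^l\le\zeta^l$.

By Lemma~\ref{L:sqrt},
$\chi^\nu(\sigma|A)^2\le e^{O(\sqrt r)}T^{1/2}(i!)^{1/2}d_\mu$. By
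\eqref{E:dim_low}, $d_\lambda\ge e^{-1}(1-\eps)^rn^rd_\mu/r!$. Since
$M^{2i}(i!)^{-1/2}\le C\zeta^i$, we conclude that
\[
\frac{\chi^\lambda(\sigma)^2}{d_\lambda}
\le\frac{Ce^{O(\sqrt r)}}{(1-\eps)^r}\max_{i,j,k,l}T^{3/2}y^j\zeta^{i+k+l}
\le Ce^{O(\sqrt r)}\bigg(\frac{(y^{2/3}+3\zeta^{2/3})^{3/2}}{1-\eps}\bigg)^r,
\]
by the multinomial theorem. Choose $\zeta$ so that the last bracket is at most
$y+\xi/2$ for all $y\in[0,1]$.

(ii) Let $m$ be the number of points in cycles of length at least three, and
restrict $\chi^\lambda$ to $\Sym_{n-m}\times\Sym_m$. For a constituent
$(\alpha,\gamma)$ put
$\omega:=c^\lambda_{\alpha\gamma}d_\alpha d_\gamma/d_\lambda\le1$. On the two
parts of $\sigma$ we have $(\chi^\alpha)^2\le e^{o(n)}d_\alpha$ by
Lemma~\ref{L:sqrt}, and $(\chi^\gamma)^2\le Cd_\gamma^{4/5}$ by \eqref{E:LS}.
Together with Lemma~\ref{L:LR}, this gives
\[
\frac{\chi^\lambda(\sigma)^2}{d_\lambda}
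\le e^{o(n)}\max_{\alpha,\gamma}\omega\,c^\lambda_{\alpha\gamma}d_\gamma^{-1/5}
\le e^{o(n)}\max_{\alpha,\gamma}\Big(\frac\omega{d_\gamma}\Big)^{1/10},
\]
and the first assertion follows. For the second, note that
\[
\frac\omega{d_\gamma}\le\frac{\langle\chi^\lambda,\chi^\gamma\rangle_{\Sym_m}}{d_\lambda}
\le\Big\|\frac{\chi^\lambda}{d_\lambda}\Big\|_{L^2(\Sym_m)}.
\]
If $y\le1-\xi$ and $n$ is large, then $m\ge\xi n/2$. All but a fraction
$1/\lceil m/2\rceil!$ of the elements of $\Sym_m$ move at least $m/2$ points.
So the last norm is at most $e^{-cn}$, by \eqref{E:Roichman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:product}\textup{(a)}]
Fix $\mu\vdash r$ and let $\lambda=(n-r,\mu)$. After the substitution
$p_k\mapsto n^{-k/2}p_k$, the series $G_a$ converges coefficientwise to
$\exp(xp_1+yp_2/2)$. Hence
\[
n^{-r/2}\chi^\lambda(\sigma)\to\frac1{r!}\chi^\mu\Big(\sum_\iota W(\iota)\iota\Big),
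\]
where $\iota$ runs over the solutions of $\iota^2=1$ in $\Sym_r$, and
$W(\iota)$ has a factor $x$ for each fixed point and a factor $y$ for each
$2$-cycle. The same holds for $\tau$, with weights $W'$. These sums are central
in the group algebra, and $n^{-r}d_\lambda\to d_\mu/r!$. It follows that
$w_\lambda$ converges to the coefficient of $s_\mu$ in
\[
F:=\sum_{r\ge0}\frac1{r!}\sum_{\iota,\iota'}W(\iota)W'(\iota')\,p_{\iota\iota'}.
\]

An orbit of $\langle\iota,\iota'\rangle$ is a path or a cycle whose edges come
alternately from $\iota$ and $\iota'$. On a path with $k$ vertices,
$\iota\iota'$ is a $k$-cycle. For $k=2j+1$ there are $k!$ labeled paths, each
of weight $xx'(yy')^j$. For $k=2j+2$ there are $k!/2$ of weight $x^2y'(yy')^j$
and $k!/2$ of weight $x'^2y(yy')^j$. On a cycle with $2k$ vertices,
$\iota\iota'$ is a product of two $k$-cycles, and there are $(2k-1)!$ labeled
cycles, each of weight $(yy')^k$. By the exponential formula,
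\[
F=\exp\sum_k\Big(\theta_kp_k+\frac{(yy')^k}{2k}p_k^2\Big)=\mathbb{E}_{\QQ}G_z.
\]
Thus all mixed moments of the cycle counts of $UV$ converge to those of $\QQ$,
which gives convergence in distribution.

Suppose that $yy'<1$. Apply Proposition~\ref{P:few} to $\sigma$ and $\tau$ with
$\xi$ small. For large $n$ it gives $w_\lambda^2\le Ce^{-cr(\lambda)}$ for all
$\lambda$. The Schur coefficients of $F$ are therefore square summable, and by
Lemma~\ref{L:poisson} the law $\QQ$ has density $g=\sum_r\Phi F_r$. For fixed
$R$ we have $f_R\to\sum_{r\le R}\Phi F_r$ in $L^2(\PP)$. Letting $n\to\infty$
and then $R\to\infty$ in Lemma~\ref{L:transfer} yields
$2\Delta\to\|g-1\|_{L^1(\PP)}$, as required.

If $yy'=1$, the Borel--Cantelli lemmas show that $z_k\ge2$ holds infinitely
often under $\QQ$ and finitely often under $\PP$, almost surely. So
$\dtv(\QQ,\PP)=1$. Convergence of the finite-dimensional distributions, for
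$UV$ and for a uniform element of $\Cos$, then forces $\Delta\to1$.
\end{proof}

\section{Many fixed points}\label{S:many}

We now prove Theorem~\ref{T:product}(b). It is enough to do so along some
subsequence of any given sequence, so we assume that $q\to q_0\in[0,1]$. Put
$\Sigma_J:=\sum_{J\le k<2J}b_kq^k$ for integers $J\ge1$. We first dispose of
two cases in which both distances tend to $1$.

Suppose that $\Sigma_J\to\infty$ for some $J=J(n)=O(\log n)$. A cycle of $V$
that is fixed pointwise by $U$ is a cycle of $UV$. For a given cycle of length
$k<2J$ this has probability $(a_1)_k/(n)_k=(1+o(1))q^k$, and these events are
pairwise negatively correlated. By Chebyshev's inequality, the number of cycles
of $UV$ with length in $[J,2J)$ tends to infinity in probability. The same is
true under $\QQ_n$. Under $\PP$, and under the uniform law on $\Cos$, this
number has mean at most $2$. So both distances tend to $1$.

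Suppose next that $q_0=1$. By the previous paragraph we may assume that each
$b_k$ is eventually constant. For fixed $\mu$, formula \eqref{E:G} shows that
$\chi^\lambda(\sigma)/d_\lambda\to1$, and so $w_\lambda-X_\mu(b)\to0$. Thus the
first $R$ cycle counts of $UV$ equal $b_1,\ldots,b_R$ with probability tending
to $1$, and the same is true under $\QQ_n$. Under $\PP$ this event has
probability at most $\prod_{k\le R}e^{-1/k}\le1/R$. As $R$ is arbitrary, both
distances again tend to $1$.

If $q_0<1$, then $\Sigma_J\le nq^J\le1$ unless $J=O(\log n)$. We may therefore
assume from now on that
\[
q_0<1\qquad\text{and}\qquad\Sigma_J\le M\quad\text{for all $J$ and $n$.}
\]
Set
\[
\ell:=\frac{\log n}{\log(1/q)},\qquad R:=\lfloor(nq^2)^{1/4}\rfloor,\qquad
B(u):=\sum_kb_ku^k.
\]
For large $n$ we have $2\le\ell\le C\log n$, and $R\to\infty$. Splitting the
sum at $k=\ell$ and using $nq^\ell=1$, we get
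\begin{equation}\label{E:B}
B(Kq)\le CK^\ell\log\ell,\qquad1\le K\le1/q.
\end{equation}
Since $nq^2=n^{1-2/\ell}$, either $\ell\le3$ or $R\ge\lfloor n^{1/12}\rfloor$.
Hence $\ell=R^{o(1)}$. If $q_0=0$, then $\ell=o(\log n)$, and so also
$K^\ell=R^{o(1)}$ for each fixed $K$.

By Lemma~\ref{L:transfer}, the next two propositions complete the proof. In the
first of them the $L^2$ norms need not be bounded, so we work with
$\|\cdot\|_*$.

\begin{proposition}\label{P:low}
The law $\QQ_n$ has a density $g$ with respect to $\PP$, and
$\|f_R-g\|_{L^1(\PP)}\to0$.
\end{proposition}

\begin{proof}
We have
\[
F:=\mathbb{E}_{\QQ_n}G_z=\prod_k(1+q^kp_k)^{b_k}e^{-q^kp_k/k}
=\sum_\mu q^{|\mu|}X_\mu(b)s_\mu.
\]
Take $K=1+(1-q_0)/(2\ell)$, so that $Kq$ stays away from $1$. By \eqref{E:B},
\begin{equation}\label{E:star}
\sum_rK^r\|F_r\|_*\le e^{2B(Kq)}(1-Kq)^{-2}\le\ell^C.
\end{equation}
By Lemma~\ref{L:poisson}, $g=\sum_r\Phi F_r$ is the density of $\QQ_n$. The
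terms with $r>R$ have total $L^1$ norm at most $K^{-R}\ell^C=o(1)$.

Let $r\le R$. Give the center of $\mathbb{R}[\Sym_r]$ the norm
$\|\sum c_\pi\pi\|:=\sum|c_\pi|2^{r-\cyc(\pi)}$. This is submultiplicative,
because $r-\cyc(\pi)$ is the word length in transpositions. Let $Z(\mu)$ be the
scalar by which a central element $Z=\sum c_\pi\pi$ acts in the representation
$\mu$. The operator $T_Z:s_\mu\mapsto Z(\mu)s_\mu$ sends $p_\rho$ to
$\sum c_\pi p_{\pi\rho}$. Since $\cyc(\pi\rho)\le\cyc(\rho)+r-\cyc(\pi)$, its
operator norm for $\|\cdot\|_*$ is at most $\|Z\|$.

Let $\bar\rho$ be the average of the conjugacy class of $\rho$, and define
\[
Z_\sigma:=\frac{r!}{a_1^r}\sum_\rho([p_\rho]G_a)\,\bar\rho,
\qquad\text{so that}\qquad Z_\sigma(\mu)=\frac{r!\,X_\mu(a)}{a_1^rd_\mu}.
\]
The sum is over cycle types in $\Sym_r$. Note that
$r^2/a_1\le nr^2/a_1^2\le R^{-2}$. For $i\le r$, the coefficient of $u^i$ in
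$(1+u)^{a_1}e^{-u}$ differs from $\binom{a_1}i$ by at most
$((a_1+1)^i-a_1^i)/i!$, and so equals $(1+O(R^{-2}))a_1^i/i!$. Hence the
identity has coefficient $1+O(R^{-2})$ in $Z_\sigma$. Sorting the other classes
by the number $j$ of points moved, we bound their total norm by
\[
C\sum_{j\ge2}\Big(\frac{2r}{a_1}\Big)^j[u^j]\exp\Big(\sum_{k\ge2}(a_k+1)u^k\Big)
=O\Big(\frac{nr^2}{a_1^2}\Big).
\]
Thus $\|Z_\sigma-1\|=O(R^{-2})$. The same argument applies with the identity of
$\Sym_n$ in place of $\sigma$. By the Neumann series,
$Z:=Z_\sigma Z_{\mathrm{id}}^{-1}$ exists and $\|Z-1\|=O(R^{-2})$.

By construction $\chi^\lambda(\sigma)/d_\lambda=q^rZ(\mu)$, so the part of
$f_R$ of level $r$ is $\Phi T_ZF_r$. Lemma~\ref{L:poisson} and \eqref{E:star}
now give
\[
\Big\|f_R-\sum_{r\le R}\Phi F_r\Big\|_{L^1(\PP)}\le CR^{-2}\ell^C=o(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{P:high}
For large $n$ we have $|w_\lambda|\le e^{-cr(\lambda)}$ whenever
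$r(\lambda)>R$. In particular, $\sum_{r(\lambda)>R}w_\lambda^2\to0$.
\end{proposition}

\begin{proof}
Note that $D!=e^{o(r)}$ for $r>R$.

\emph{The case $q_0=0$.} Put $K:=16e^4$ and $\eps:=K^{-6}/4$. Call a nonempty
block \emph{small} if $u_i\le\eps$, and \emph{large} otherwise. We apply
Lemma~\ref{L:Giambelli} to $\sigma$ with parameters $x_i$ and to $\tau$ with
parameters $y_i$. For a small block take
\[
x_i:=\min\{u_i/q,\sqrt{u_i}\},\qquad y_i:=K\max\{q,\sqrt{u_i}\},
\qquad\text{so that }x_iy_i=Ku_i.
\]
Then $\sum_ka_kx_i^k\le a_1x_i+nx_i^2\le2m_i$. Since
$b_1\le M/q=o(\sqrt n)$ and $b_2\le M/q^2=o(n)$, we also have
\[
B(K\sqrt{u_i})\le Kb_1\sqrt{u_i}+K^2b_2u_i+K^3nu_i^{3/2}\le m_i
\]
for large $n$. By \eqref{E:B}, $2D\,B(Kq)\le\sqrt r\,R^{o(1)}=o(r)$. So, if $t$
is the total size of the small blocks,
\begin{equation}\label{E:small}
\sum_{i\text{ small}}\sum_k(a_kx_i^k+b_ky_i^k)\le3t+o(r).
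\end{equation}

If $r\le\eps n$, only the first block is large, and we take $x_1=y_1=1$. Then
\eqref{E:small} and \eqref{E:dim_mid} give
$|w_\lambda|\le e^{o(r)}(8e^4/K)^r=e^{o(r)}2^{-r}$.

If $r>\eps n$, take $x_i=u_i^{1/2}$ and $y_i=u_i^{1/3}$ for the large blocks.
Over these blocks, $\sum x_i^k\le1$ for $k\ge2$ and $\sum y_i^k\le1$ for
$k\ge3$. The three remaining sums are at most $1/\eps$, and they cost a factor
$\eps^{-a_1-b_1-b_2}=e^{o(n)}$. Every $u_i$ is at most $1-\eps$, so
\eqref{E:small} and \eqref{E:dim_high} give
\[
|w_\lambda|\le e^{o(n)}\Big(\frac{4e^3}K\Big)^t\prod_{i\text{ large}}u_i^{m_i/6}
\le e^{o(n)}2^{-t}(1-\eps)^{(n-t)/6}\le e^{-cn}.
\]

\emph{The case $0<q_0<1$.} Here $R\ge cn^{1/4}$ and $\ell\ge c\log n$. Put
$v:=q^{9/10}$. By \eqref{E:B} we have $B(v)\le n^{1/10+o(1)}$, so that
$2D\,B(v)=o(r)$.

Suppose that $r\le\eps n$, where $\eps<q_0/3$. Lemma~\ref{L:Giambelli} with
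parameters $1,v,v,\ldots$ gives $|\chi^\lambda(\tau)|\le e^{o(r)}v^{-r}$. For
$0<u\le1$, the number of $\sigma$-invariant sets of size at most $r$ is at most
$u^{-r}e^{a_1u+nu^2}$. Take $u=r/a_1$, and use \eqref{E:invariant} with
$|\chi^\nu|\le d_\mu$, followed by \eqref{E:dim_low}. The result is
\[
\frac{|\chi^\lambda(\sigma)|}{d_\lambda}
\le e^{o(r)}\Big(\frac{qe^{\eps/q^2}}{1-\eps}\Big)^r.
\]
If $\eps$ is small enough in terms of $q_0$, then $|w_\lambda|\le e^{-cr}$.

Finally, suppose that $r>\eps n$. Put $L_0:=\lceil\log n\rceil$ and $L:=L_0^2$.
Call the part of $\lambda$ outside the first $L$ rows and columns its
\emph{center}, and let $t:=|\lambda^{[L]}|$ be its size. The number of cycles
of $\tau$ is $B(1)\le2n/\ell+v^{-\ell/2}B(v)=O(n/\log n)$. Apply
Lemma~\ref{L:Giambelli} with parameter $1$ for the first $2L$ blocks and $v$
for the rest. This gives
\begin{equation}\label{E:tau}
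|\chi^\lambda(\tau)|\le D!\,(2L)^{B(1)}e^{2DB(v)}v^{-t}\le e^{o(n)}q^{-9t/10}.
\end{equation}
We claim that
\begin{equation}\label{E:sigma}
|\chi^\lambda(\sigma)|/d_\lambda\le e^{o(n)}q^t.
\end{equation}
The same ratio is at most $e^{-cn}$ by \eqref{E:Roichman}. Taking the geometric
mean of these two bounds with weights $9/10$ and $1/10$, and multiplying by
\eqref{E:tau}, will finish the proof.

To prove \eqref{E:sigma}, restrict to $\Sym_{a_1}\times\Sym_{n-a_1}$. By
\eqref{E:LS} with $k=2$,
\[
\frac{|\chi^\lambda(\sigma)|}{d_\lambda}
\le\sum_{\alpha,\gamma}\frac{c^\lambda_{\alpha\gamma}d_\alpha d_\gamma}{d_\lambda}\,d_\gamma^{-1/3}.
\]
Let $j(\alpha)$ be the number of cells of $\lambda/\alpha$ in the center. A
strip meets the center in at most $n/L$ cells. So Lemma~\ref{L:LR} gives
$|\gamma^{[L_0]}|\ge j(\alpha)-2n/L_0$ in each nonzero term. By
\eqref{E:center}, $d_\gamma^{-1/3}\le e^{o(n)}K^{-j(\alpha)}$ for any fixed
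$K\ge1$. Since $\sum_\gamma c^\lambda_{\alpha\gamma}d_\gamma$ counts the
standard tableaux of shape $\lambda/\alpha$, the whole sum is at most
$e^{o(n)}\mathbb{E}K^{-N}$. Here $N$ is the number of entries greater than
$a_1$ in the center of a uniform standard tableau of shape $\lambda$.

At most $\binom{n-t}{m_1,\ldots,m_{2L}}d_{\lambda^{[L]}}$ tableaux have a given
set of entries in the center. By \eqref{E:dim_center}, each such set has
probability at most $e^{o(n)}/\binom nt$. At the cost of a factor $e^{o(n)}$,
we may thus treat the set as a uniform $t$-subset of $[n]$. Comparison with
sampling with replacement \cite[Theorem 4]{Hoe63} gives
$\mathbb{E}K^{-N}\le e^{o(n)}(q+1/K)^t$. As $K$ is arbitrary and $q_0>0$, this
proves \eqref{E:sigma}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:criterion}]
By passing to subsequences, we may assume that one part of
Theorem~\ref{T:product} applies. In case (a), $\QQ=\PP$ exactly when $yy'$,
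$x'^2y$, $xx'$ and $x^2y'$ all vanish. This agrees with the stated conditions,
since $\beta_1\to xx'$, $\beta_2\to x^2y'/2$ and
$\sum_{k\ge3}\beta_k\le a_1^3/n^2\to0$.

In case (b), the third condition implies the second, because it gives
$b_1^2+b_2=o(q^{-2})=o(n)$. The first condition is necessary. Indeed,
\[
\QQ_n\{z_2=0\}/\PP\{z_2=0\}=(1-q^2)^{b_2}e^{q^2/2}
\]
is either equal to $e^{q^2/2}$ or at most $e^{-q^2/2}$.

So suppose that $q\to0$. Since $\dtv(\Bin(b,u),\Poi(bu))\le u$ \cite{BH84}, the
law $\QQ_n$ is within $O(q)$ of the product of the laws $\Poi(1/k+\beta_k)$.
The Hellinger affinity of this product with $\PP$ is
\[
\exp\Big(-\frac12\sum_k\big(\sqrt{1/k+\beta_k}-\sqrt{1/k}\big)^2\Big),
\]
and the total variation distance tends to $0$ if and only if the affinity tends
to $1$. The $k$th summand is within absolute constant factors of
$\min\{\beta_k,k\beta_k^2\}$.
\end{proof}

\section{Random commutators}\label{S:commutators}

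We turn to Theorem~\ref{T:commutator}. Take $\sigma=\tau=\eta$, so that
$w_\lambda=\chi^\lambda(\eta)^2/d_\lambda\ge0$. Write $\delta=\delta(\eta)$,
and note that $\delta\ge n^{-2}$.

\begin{proposition}\label{P:L2}
There are absolute constants $\delta_0,C>0$ such that
$\|f-1\|_{L^2(\Alt_n)}\le C\delta$ whenever $\delta\le\delta_0$.
\end{proposition}

\begin{proof}
If $\delta_0$ is small, then $n$ is large, $a_1\le\sqrt n$ and $2a_2\le n/4$.
Proposition~\ref{P:few} gives $w_\lambda\le Ce^{-cr(\lambda)}$ for all
$\lambda$. So there is $r_0=O(\log(1/\delta))=O(\log n)$ such that the levels
above $r_0$ contribute $O(\delta^2)$ to $\sum w_\lambda^2$.

Let $1\le r\le r_0$ and $\mu\vdash r$. Regard $X_\mu(a)$ as a polynomial in
$v_1:=a_1-1$ and $v_k:=a_k$, $k\ge2$. The absolute values of the coefficients
of $[u^m](1+u)^{a_k}e^{-u/k}$, as a polynomial in $v_k$, sum to at most $C^m$.
By \eqref{E:G} and $|\chi^\mu|\le\sqrt{r!}$, those of $X_\mu$ sum to at most
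$(Cr)^r$. We have
\[
v_k^2/n^k\le\min\{\delta,\delta^{k/4}\},\qquad1/n\le\delta^{1/2},
\]
where for $k\ge4$ we use $v_k^2/n^k\le n^{-k/2}$. Hence the square of any
monomial of $X_\mu$, divided by $n^r$, is at most $\delta^{\max\{1,r/4\}}$.
(For $r=1$ there is no constant term, since $X_{(1)}=v_1$.) By
\eqref{E:dim_low},
\[
w_\lambda\le(Cr)^{3r}\delta^{\max\{1,r/4\}}.
\]
The levels $r\le8$ therefore contribute $O(\delta^2)$. If $\delta_0$ is small,
then $(Cr_0)^6\delta^{1/4}\le1/4$, and so $w_\lambda^2\le4^{-r}\delta^2$ for
$8<r\le r_0$. Now apply \eqref{E:plancherel} with $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:commutator}]
The upper bounds are trivial for $\delta>\delta_0$. For $\delta\le\delta_0$,
Proposition~\ref{P:L2} bounds $\Delta(\eta,\eta)$. Together with the first
claim of Lemma~\ref{L:transfer}, it also bounds the distance from
$\#\mathbf{A}_\eta$ to $\Poi(1)$. The bound for the set is
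Proposition~\ref{P:set} below.

For the lower bounds we use the positivity of the $w_\lambda$, as Fulman
\cite{Ful24} does in comparing moments. The function
$\psi:=z_1(z_1-1)(z_1-2)$ is the character of the action on ordered triples of
distinct points. It contains the trivial character once, and each
$\chi^{(n-k,\mu)}$ with $1\le k\le3$ at least once. For $\mu\vdash k$ we have
$d_{(n-k,\mu)}\le n^k$. Also $\langle p_k,G_a\rangle=ka_k-1$ and
$\langle p_k,p_k\rangle=k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:third}
\mathbb{E}\psi(UV)-1\ge\sum_{k=1}^3\sum_{\mu\vdash k}\frac{X_\mu(a)^2}{n^k}
\ge\sum_{k=1}^3\frac{(ka_k-1)^2}{kn^k}\ge\frac\delta3.
\end{equation}
On the other hand, $\psi$ has mean $1$ under $\PP$, on $\Sym_n$ and on
$\Alt_n$.

Suppose that $\delta\le\delta_0$. Let $\bar f$ be the conditional expectation
of $f$ given the number of fixed points, under the uniform law on $\Alt_n$. Two
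more applications of the Cauchy--Schwarz inequality give
\[
(\delta/3)^2\le\|\psi(\bar f-1)\|_1^2
\le\|\bar f-1\|_1\,\|\psi^2\|_2\,\|\bar f-1\|_2\le C\delta\,\|\bar f-1\|_1.
\]
So $\#\mathbf{A}_\eta$ is at distance at least $c\delta$ from the number of
fixed points of a uniform even permutation. By Lemma~\ref{L:transfer}, the
latter is within $o(n^{-2})$ of both $\Poi(1)$ and $\#\mathbf{F}$. After
decreasing $\delta_0$, we obtain all three lower bounds.

It remains to bound the distances away from zero when $\delta>\delta_0$. Each
of them is positive, by \eqref{E:third}. If one were not bounded below, there
would be a sequence with $n\to\infty$ along which $\#\mathbf{A}_\eta$ converges
in distribution to $\Poi(1)$. We may assume that
$a_1/\sqrt n\to x\in[0,\infty]$ and $2a_2/n\to y$, and then
$x^2+y^2\ge\delta_0$. If $x=\infty$, the number of common fixed points of $U$
and $V$ tends to infinity in probability, as at the start of
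Section~\ref{S:many}. If $x<\infty$, the limit is
$\Poi(1+x^2-y^2)+2\Poi(y^2/2)$ by Theorem~\ref{T:product}(a), and this is not
$\Poi(1)$. Either way we have a contradiction.
\end{proof}

\section{The set of unseparated pairs}\label{S:set}

The set $\mathbf{A}_\eta$ need not be exchangeable, so its law is not
determined by that of its cardinality. We follow the enumerative approach of
\cite{DEG14} and compute inclusion probabilities.

For $S\subseteq[n]$ of size $s$, let $H_S$ be the directed graph formed by the
edges $i\to\eta(i)$, $i\in S$. It consists of some cycles of $\eta$ and some
number $j$ of paths, and it has $s+j$ vertices. Let $N(S)$ be the number of
injective homomorphisms from $H_S$ to $H_{[n]}$. We have
$S\subseteq\mathbf{A}_\eta$ exactly when $\Pi$ restricts to one of these. Thus
\[
\mathbb{P}\{S\subseteq\mathbf{A}_\eta\}=\frac{N(S)}{(n)_{s+j}},
\qquad\text{whereas}\qquad
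\mathbb{P}\{S\subseteq\mathbf{F}\}=\frac1{(n)_s}.
\]
We begin with an exact statement. For a single cycle it contains the first
theorem of \cite{DEG14}.

\begin{proposition}\label{P:exact}
Let $I\subseteq[n]$, and suppose that every cycle of $\eta$ has length greater
than $\#I$. Then $\mathbf{A}_\eta\cap I$ is distributed as the set of fixed
points in $I$ of a uniform permutation of an $(n-1)$-set containing $I$.
\end{proposition}

\begin{proof}
Let $\emptyset\ne S\subseteq I$. By M\"obius inversion, $N(S)$ is determined by
the numbers of homomorphisms to $H_{[n]}$ from the quotients of $H_S$. Consider
a connected directed graph with at most $s$ edges. It has $n$ such
homomorphisms if each of its undirected cycles has as many forward edges as
backward ones. Otherwise it has none, since $\eta,\ldots,\eta^s$ have no fixed
points. We may therefore replace the target by a single $n$-cycle. Placing the
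$j$ paths around it gives $N(S)=n(n-s-1)_{j-1}$, and so
$\mathbb{P}\{S\subseteq\mathbf{A}_\eta\}=1/(n-1)_s$.
\end{proof}

\begin{proposition}\label{P:set}
If $\delta\le\delta_0$, then $\dtv(\mathbf{A}_\eta,\mathbf{F})\le C\delta$.
\end{proposition}

\begin{proof}
Put $\phi(S):=N(S)/(n-s)_j$. By inclusion-exclusion,
\begin{equation}\label{E:IE}
2\dtv(\mathbf{A}_\eta,\mathbf{F})\le\sum_S\frac{2^s}{(n)_s}|\phi(S)-1|.
\end{equation}
The sets with $s>2\log_2n$ contribute at most
$n^{-2}(\mathbb{E}5^{\#\mathbf{A}_\eta}+\mathbb{E}5^{\#\mathbf{F}})$. This is
$O(n^{-2})$, by Proposition~\ref{P:L2} and the Cauchy--Schwarz inequality. From
now on $s\le2\log_2n$.

A $k$-cycle can be embedded in $ka_k$ ways, and a path in at most $n$ ways. So
$|\phi(S)-1|\le2\prod ka_k$, the product being over the cycles of $H_S$. Call a
cycle of $\eta$ \emph{heavy} unless it is the only fixed point of $\eta$. The
sets that contain a heavy cycle contribute at most
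\[
2\Big(1+\frac3n\Big)^n\bigg(\exp\Big(\sum_kka_k^2\Big(\frac3n\Big)^k\Big)-1\bigg)=O(\delta)
\]
to \eqref{E:IE}, where the term $k=1$ is omitted if $a_1=1$.

The remaining sets have $|\phi(S)-1|\le2$. We sort them by $s-j$, which is the
number of $i\in S$ with $\eta(i)\in S$. We will use the bounds
$(1+a_1+a_2)/n^2=O(\delta)$ and $|a_1-1|/n\le\delta$.

If $s-j\ge2$, then $S$ contains $\{i,\eta(i),i',\eta(i')\}$ for some $i\ne i'$.
As there is no heavy cycle, this is one of $O(n^2)$ sets of size four or one of
$O(n)$ sets of size three. Such $S$ make up a fraction $O(s^4/n^2)$ of all
$s$-sets.

The sets with $s-j=1$ make up a fraction $O(s^2/n)$. For these, $H_S$ consists
of disjoint edges together with either one path of two edges or the loop at the
only fixed point. When the paths are embedded one after another, each has at
least $n-a_1-2a_2-O(s)$ possible positions. Hence
$\phi(S)=1+O(s^2(1+a_1+a_2)/n)$.

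If $s=j$, then $N(S)$ is the number of ordered $s$-tuples of disjoint edges
among the $m:=n-a_1$ edges of $H_{[n]}$ that are not loops. Choose $s$ of these
edges independently and uniformly. Two given choices meet with probability
$(3m-2a_2)/m^2=3/n+O(\delta)$, and two distinct events of this kind both occur
with probability at most $9/m^2$. By the Bonferroni inequalities and by direct
expansion, respectively,
\begin{align*}
N(S)&=m^s\Big(1-\frac3n\binom s2+O(s^4\delta)\Big),\\
(n-s)_s&=(n-1)^s\Big(1-\frac3n\binom s2+O(s^4/n^2)\Big).
\end{align*}
Since $(m/(n-1))^s=1+O(s|a_1-1|/n)$, we get $\phi(S)=1+O(s^4\delta)$.

In all, the sets without a heavy cycle contribute
$\sum_s(2^s/s!)\,O(s^4\delta)=O(\delta)$ to \eqref{E:IE}.
\end{proof}

\end{document}
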